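\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Av}{\mathbb E}
\newcommand{\uc}{\operatorname{UC}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\op}{H_{\alpha,\lambda,\theta}}
\newcommand{\ids}{\mathcal N_{\alpha,\lambda}}
\newcommand{\tp}{\widetilde p}
\newcommand{\tq}{\widetilde q}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[proposition]{Remark}

\begin{document}

\title[Abominable properties: a short proof]{A short proof of the abominable
properties of the almost Mathieu operator}
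\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avila, Last, Shamis and Zhou proved that, for frequencies very close to
rationals, the almost Mathieu operator can have a spectrum as thin, and an
integrated density of states as rough, as the Craig--Simon bound permits, and
that its spectrum can violate homogeneity and the Parreau--Widom condition. We
give a short proof of all three of their theorems. The Lyapunov exponent at a
complex energy is bounded from below by applying a Gordon-type inequality to the
Weyl solution. The required lower bound on the density of states comes from the
Thouless formula alone. The proof also improves the exponents and enlarges the
ranges of the coupling.
\end{abstract}

\maketitle

\section{Introduction}

The almost Mathieu operator with frequency $\alpha$, coupling $\lambda$ and
phase $\theta$ acts on $\ell^2(\Z)$ by
\[
(\op\psi)(n)=\psi(n+1)+\psi(n-1)+2\lambda\cos(2\pi\alpha n+\theta)\psi(n).
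\]
Since the work of Gordon \cite{Go}, good rational approximation of $\alpha$ has
been known to affect its spectral theory. For irrational $\alpha$ with
convergents $p_n/q_n$, the quality of approximation is measured by
\[
\beta(\alpha)=\limsup_{n\to\infty}\frac{\log q_{n+1}}{q_n}\in[0,\infty].
\]
For example, the transition from singular continuous to pure point spectrum
takes place at $\log\lambda=\beta(\alpha)$ \cite{AYZ}.

Avila, Last, Shamis and Zhou \cite{ALSZ} established three theorems which show
how badly $\op$ can behave when $\beta(\alpha)$ is large compared to
$|\log\lambda|$. Our purpose is to prove these theorems by a much shorter
argument. We keep their numbering, and each statement below contains the
corresponding statement of \cite{ALSZ}.

\subsection{Hausdorff measure of the spectrum}
Write $S(\alpha,\lambda)=\bigcup_\theta\sigma(\op)$. For irrational $\alpha$
this is the spectrum at every phase. A gauge function is a non-decreasing
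$\omega:[0,1]\to[0,\infty)$ vanishing at $0$. The Hausdorff measure
$\mathcal H^\omega(X)$ is the limit, as $s\to0$, of the infimum of
$\sum_j\omega(|I_j|)$ over the covers of $X$ by open intervals $I_j$ of length
at most $s$. We are interested in the gauges $\omega_t(s)=\log^{-t}(e/s)$,
$t>0$, and in general gauges satisfying
\begin{equation}\label{eq:gauge}
\lim_{s\to+0}\omega(s)\log\frac1s=0.
\end{equation}

\begin{theorem}\label{thm:1}
At the critical coupling $\lambda=1$:
\begin{enumerate}
\item If $\alpha\in\R\setminus\Q$ and $\beta(\alpha)>0$, then
$\mathcal H^{\omega_t}(S(\alpha,1))=0$ for every $t>1$.
\item For every gauge function $\omega$ satisfying \eqref{eq:gauge}, one has
$\mathcal H^\omega(S(\alpha,1))=0$ for a dense $G_\delta$ set of irrational
$\alpha$.
\end{enumerate}
\end{theorem}

In \cite{ALSZ}, part (1) is proved for $t>2$. The range $t>1$ is optimal: the
Craig--Simon bound recalled below forces
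$\mathcal H^{\omega_1}(S(\alpha,1))>0$. The first frequencies with
zero-dimensional spectrum were found by Last and Shamis \cite{LS}. For
comparison, the Hausdorff dimension of $S(\alpha,1)$ is at most $\frac12$ for
all irrational $\alpha$ \cite{JK,BJK}, and Qu and Wang \cite{QW} recently
bounded it from below by a positive constant for almost all $\alpha$.

\subsection{Regularity of the integrated density of states and of the Lyapunov
exponent}
Let $\Av$ denote the average over $\theta\in\R/2\pi\Z$. For any real $\alpha$,
the density of states $\rho_{\alpha,\lambda}$ is the probability measure on
$S(\alpha,\lambda)$ given by
\[
\int f\,d\rho_{\alpha,\lambda}=\Av\langle\delta_0,f(\op)\delta_0\rangle,
\]
and $\ids(E)=\rho_{\alpha,\lambda}(-\infty,E]$. For $z\in\CC$ put
\[
T_j=\begin{pmatrix}z-2\lambda\cos(2\pi\alpha j+\theta)&-1\\1&0\end{pmatrix}.
\]
The transfer matrices $\Phi_n=\Phi_n(z,\alpha,\theta)$ are $\Phi_0=\mathrm{Id}$,
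$\Phi_n=T_n\cdots T_1$ and $\Phi_{-n}=T_{1-n}^{-1}\cdots T_0^{-1}$ for $n\ge1$.
The Lyapunov exponent is
\[
\gamma_{\alpha,\lambda}(z)=\lim_{n\to\infty}\frac1n\,
\Av\log\|\Phi_n(z,\alpha,\theta)\|\ \ge0.
\]
We write $f\in\uc[\omega]$ if there is a $C$ such that
$|f(E)-f(E')|\le C\omega(|E-E'|)$ for all real $E,E'$ with $|E-E'|\le1$.

Craig and Simon \cite{CS} proved that the integrated density of states of an
ergodic Schr\"odinger operator belongs to $\uc[\omega_1]$. Limit-periodic
examples show that this is sharp \cite{GK}. For the almost Mathieu operator,
Avila and Jitomirskaya \cite{AJ} observed that H\"older continuity fails for
generic $\alpha$. In the opposite direction, Han and Schlag \cite{HS} proved
H\"older continuity when the Lyapunov exponent is large enough compared to
$\beta(\alpha)$.

\begin{theorem}\label{thm:2}
The functions $\ids$ and $\gamma_{\alpha,\lambda}$ have the following
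properties.
\begin{enumerate}
\item If $\alpha\in\R\setminus\Q$ and
$e^{-\beta(\alpha)}<\lambda<e^{\beta(\alpha)}$, then
$\ids\notin\uc[\omega_2]$ and $\gamma_{\alpha,\lambda}\notin\uc[\omega_1]$.
\item If $\lambda\ne0$ and the gauge function $\omega$ satisfies
\eqref{eq:gauge}, then $\ids\notin\uc[\omega]$ and
$\gamma_{\alpha,\lambda}\notin\uc[\omega_1]$ for a dense $G_\delta$ set of
irrational $\alpha$.
\end{enumerate}
\end{theorem}

The classes $\uc[\omega_t]$ shrink as $t$ grows. Hence part (1) contains the
first two items of \cite[Theorem 2]{ALSZ}, which assume
$|\log\lambda|<\frac23\beta(\alpha)$ and $|\log\lambda|<\frac12\beta(\alpha)$
and exclude smaller classes. Part (2) contains the third item.

\subsection{Homogeneity and the Parreau--Widom property}
A compact set $X\subset\R$ is homogeneous if there is a $c>0$ such that
$|X\cap(E-s,E+s)|\ge cs$ for all $E\in X$ and $0<s\le c$. It satisfies the
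Parreau--Widom condition if
\begin{equation}\label{eq:pw}
\sum_{I}\ \sup_{I}G<\infty,
\end{equation}
where $G$ is the Green function of $\CC\setminus X$ with pole at infinity and
$I$ runs over the gaps, that is, the bounded components of $\R\setminus X$.
Homogeneity implies \eqref{eq:pw} \cite{JM}. Both conditions are basic in
inverse spectral theory \cite{SY}. Quasiperiodic spectra are known to be
homogeneous in many Diophantine situations, see e.g.\ \cite{DGSV}.

\begin{theorem}\label{thm:3}
Let $\alpha$ be irrational and $\lambda>0$.
\begin{enumerate}
\item If $|\log\lambda|<\beta(\alpha)$, then $S(\alpha,\lambda)$ is not
homogeneous.
\item If $|\log\lambda|<\frac12\beta(\alpha)$, then $S(\alpha,\lambda)$ violates
the Parreau--Widom condition.
\end{enumerate}
\end{theorem}

The corresponding thresholds in \cite{ALSZ} are $\frac23\beta(\alpha)$ and
$\frac13\beta(\alpha)$.

\subsection{Structure of the paper, and the origin of the ideas}
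The overall plan is that of \cite{LS,ALSZ}. Given $p/q$ close to $\alpha$,
Chambers' formula singles out a set $J$ of energies at which the periodic
transfer matrix is hyperbolic for a definite fraction of the phases. One shows
that the Lyapunov exponent is sizeable at $E+i\epsilon$ for $E\in J$ and
extremely small $\epsilon$, so that the spectrum in $J$ is very thin. One also
shows that $J$ carries some density of states. From these two papers we also take
the use of Surace's lemma \cite{Su} and of Frostman measures, the bound
$(\log6)/\tq$ in the proof of Corollary~\ref{cor:rat}, and the subexponential
bound on transfer matrices, which goes back to \cite{AYZ}.

The simplification lies in the two main steps.

\emph{The Lyapunov exponent} (Section~\ref{s:main}). We apply a three-term
inequality to the Weyl solution and follow its $\ell^2$ tails. These decrease
monotonically, so the non-hyperbolic stretches cost nothing, and an average over
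the phase finishes the proof. This works directly at the frequency $\alpha$,
rational or not. It replaces the intermediate operators, resolvent expansions,
Combes--Thomas estimate and avalanche lemma of \cite{ALSZ}. The three-term
inequality comes from the Cayley--Hamilton identity, as in Gordon's argument
\cite{Go}; the same identity underlies that avalanche lemma. The formula for the
tails is familiar from Kotani theory \cite{Si}.

\emph{The density of states} (Proposition~\ref{prop:disc}). The mass of $J$ is
bounded from below using only $\gamma\ge0$ and the fact that the discriminant is
monic. No closeness of $\alpha$ to $p/q$ is needed. This is a quantitative form
of Schiefermayr's inequality \cite{Sch}, by which a monic polynomial of positive
degree has supremum norm at least $2$ on a real compact set of capacity $1$. It
replaces the construction of auxiliary intervals in \cite{ALSZ} and the
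quantitative continuity in $\alpha$ of the spectrum and of the density of states.

The three theorems are deduced in Sections~\ref{s:1}--\ref{s:3}. No statement of
\cite{LS} or \cite{ALSZ} is assumed.

\section{Two auxiliary propositions}\label{s:aux}

\subsection{Reductions and known facts}\label{s:known}
Changing the sign of $\lambda$ amounts to shifting $\theta$ by $\pi$. For
irrational $\alpha$ and $\lambda>0$, Aubry duality \cite{AS} states that
\begin{gather*}
S(\alpha,\lambda)=\lambda S(\alpha,1/\lambda),\qquad
\ids(E)=\mathcal N_{\alpha,1/\lambda}(E/\lambda),\\
\gamma_{\alpha,\lambda}(E)=\gamma_{\alpha,1/\lambda}(E/\lambda)+\log\lambda.
\end{gather*}
Dilations preserve homogeneity, condition \eqref{eq:pw} and each class
$\uc[\omega]$ (split an increment into boundedly many equal parts). We therefore
assume from now on that
\[
0<\lambda\le1,\qquad L=\log(1/\lambda).
\]
We usually drop $\alpha$ and $\lambda$ from the notation. Note that
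$S\subset[-4,4]$. Apart from Floquet theory and Frostman's lemma, which are
recalled where they are used, we need the following results.

\begin{itemize}
\item[(A)] \emph{The Thouless formula} \cite{AS,CS}:
$\gamma(z)=\int\log|z-E|\,d\rho(E)$ for all $z\in\CC$. (For rational $\alpha$,
apply it to each periodic operator and average over $\theta$.)
\item[(B)] \emph{Chambers' formula} \cite{Ch}: for a reduced fraction $p/q$,
\[
\operatorname{Tr}\Phi_q(E,p/q,\theta)=\Delta_{p/q}(E)-2\lambda^q\cos q\theta,
\]
where $\Delta_{p/q}$ is a real monic polynomial of degree $q$. Consequently
$S(p/q,\lambda)=\{E\in\R:|\Delta_{p/q}(E)|\le2+2\lambda^q\}$.
\item[(C)] If $\alpha$ is irrational and $E\in S$, then $\gamma(E)=0$
\cite[Corollary 2]{BJ}. By Furman's theorem \cite{Fu}, it follows that
$\frac1n\max_\theta\log\|\Phi_n(E,\alpha,\theta)\|\to0$.
\item[(D)] The compact set $S(\alpha,\lambda)$ depends continuously on
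$\alpha\in\R$ in the Hausdorff metric \cite{AMS}.
\end{itemize}

\subsection{An estimate on a singular integral}
Let $k_\epsilon(x)=\frac12\log(1+\epsilon^2/x^2)$. By (A),
\begin{equation}\label{eq:k}
\gamma(x+i\epsilon)-\gamma(x)=(k_\epsilon*\rho)(x)\ge0,\qquad x\in\R.
\end{equation}

\begin{proposition}\label{prop:sing}
Let $0<\epsilon\le\frac14$.
\begin{enumerate}
\item \textup{(Surace)}
$\int_\R(\gamma(x+i\epsilon)-\gamma(x))\,dx=\pi\epsilon$.
\item Let $t>1$, and let $\mu$ be a probability measure with
$\mu(I)\le C\omega_t(|I|)$ for all intervals of length at most $1$. Then
$k_\epsilon*\mu\le C'\omega_1(\epsilon)^{t-1}$ on $\R$, where $C'$ depends only
on $C$ and $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) holds because $\int k_\epsilon=\pi\epsilon$. For part (2), use
$-k_\epsilon'(r)\le\min(1/r,\epsilon^2/r^3)$:
\begin{align*}
(k_\epsilon*\mu)(x)&=\int_0^\infty\mu(x-r,x+r)\,(-k'_\epsilon(r))\,dr\\
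&\le C\int_0^{\sqrt\epsilon}\omega_t(2r)\frac{dr}r
+\int_{\sqrt\epsilon}^\infty\frac{\epsilon^2\,dr}{r^3}
=\frac{C\,\omega_1(2\sqrt\epsilon)^{t-1}}{t-1}+\frac\epsilon2.\qedhere
\end{align*}
\end{proof}

\subsection{Level sets of the discriminant}

\begin{proposition}\label{prop:disc}
Let $p/q$ be a reduced fraction, $\Delta=\Delta_{p/q}$, and $0<\eta\le1$.
\begin{enumerate}
\item The set $\{E\in\R:|\Delta(E)|<\eta\}$ is covered by $q$ open intervals of
length $4\eta$.
\item For every $\alpha\in\R$,
\[
\rho_{\alpha,\lambda}\{E:|\Delta(E)|\ge2-\eta\}\ge\frac\eta{6q}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By (B), $\Delta$ is the discriminant of the periodic operator with frequency
$p/q$ and phase $\pi/(2q)$. Let $H(\phi)$ be the Hermitian $q\times q$ matrix by
which this operator acts on the sequences with $\psi(n+q)=e^{i\phi}\psi(n)$.
Floquet theory \cite[Chapter 7]{Te} gives
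$\Delta(E)-2\cos\phi=\det(E-H(\phi))$. Only the corner entries depend on $\phi$,
and $\|H(\phi)-H(\phi')\|\le2|\phi-\phi'|$. If $|\Delta(E)|<\eta$, then
$\Delta(E)=2\cos\phi$ with $|\phi-\pi/2|<\eta$. So $E$ lies at distance less
than $2\eta$ from one of the $q$ eigenvalues of $H(\pi/2)$.

(2) These eigenvalues are the zeros of $\Delta$ and lie in $[-4,4]$, so
$|\Delta|\le8^q$ on $S$. For any $w$, factor $\Delta(E)-w=\prod_j(E-z_j)$. By
(A),
\[
\int\log|\Delta(E)-w|\,d\rho(E)=\sum_{j=1}^q\gamma(z_j)\ge0.
\]
Put $a=2-\eta$, take $w=a\cos\phi$ and average over $\phi$. This gives
\[
\int u(\Delta(E))\,d\rho(E)\ge0,\qquad
u(x)=\frac1\pi\int_0^\pi\log|x-a\cos\phi|\,d\phi.
\]
On $[-a,a]$, the classical integral $u$ equals $\log(a/2)\le-\eta/2$. For
$|x|\ge a$, concavity of the logarithm gives $u(x)\le\log|x|$. Thus the mass
$m=\rho\{|\Delta|\ge a\}$ satisfies $0\le-(1-m)\eta/2+mq\log8$, whence
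$\eta/2\le3qm$.
\end{proof}

\section{The main estimate}\label{s:main}

Let $\alpha\in\R$, let $p/q\neq\alpha$ be a reduced fraction, and let
$0<\tau\le1$. The following notation is used in the rest of the paper:
\begin{gather*}
h=|q\alpha-p|,\qquad g=\frac{\tau\lambda^{q/2}}{16\pi q},\qquad
\epsilon=4e^{-g/h},\\
J=\{E\in\R:|\Delta_{p/q}(E)|\ge2-(2-\tau)\lambda^q\},\\
U=\{x\in\R:\dist(x,S\cap J)\le h\},\\
K_q=\max\{\|\Phi_n(E,\alpha,\theta)\|:E\in S,\ |n|\le q,\ \theta\in\R\}.
\end{gather*}
Since $\|T_j^{\pm1}\|\le7$ on $S$, we have $1\le K_q\le7^q$.

\begin{proposition}\label{prop:main}
Suppose that
\begin{equation}\label{eq:hyp}
240\,qK_q^2h\le\tau\lambda^q\qquad\text{and}\qquad\epsilon\le h.
\end{equation}
Then
\begin{equation}\label{eq:main}
\gamma(x+i\epsilon)\ge g\quad\text{for all }x\in U,
\end{equation}
and
\begin{equation}\label{eq:thin}
|\{x\in U:\gamma(x)\le g/2\}|\le2\pi\epsilon/g.
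\end{equation}
\end{proposition}

We shall use the proposition in two regimes. In the first, $\alpha$ is fixed and
$q\to\infty$. In the second, $p/q$ is fixed and $\alpha\to p/q$.

\begin{corollary}\label{cor:irr}
Let $\alpha$ be irrational, $\nu\ge0$ and $\nu+L<b<\beta(\alpha)$. There is a
sequence of convergents $p/q$, $q\to\infty$, along which \eqref{eq:main} and
\eqref{eq:thin} hold with $\tau=e^{-\nu q}$, and
\begin{equation}\label{eq:rates}
\begin{gathered}
g=e^{-(\nu+L/2+o(1))q},\qquad
\omega_1(\epsilon)\le e^{-(b-\nu-L/2+o(1))q},\\
2\pi\epsilon/g\le\sqrt\epsilon\le h^2\to0.
\end{gathered}
\end{equation}
\end{corollary}

\begin{corollary}\label{cor:rat}
Fix $p/q$ and $\tau$. If $|q\tp-p\tq|=1$ and $\tq$ is large enough, then
$S(\tp/\tq,\lambda)\cap J$ is covered by $4\tq$ open intervals of length
$e^{-g\tq/2}$.
\end{corollary}

There are infinitely many such fractions $\tp/\tq$, and they tend to $p/q$.

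\subsection{A Gordon-type inequality}
Put
\[
\kappa=\tfrac12\sqrt{\tau\lambda^q},\qquad
\ell=\Big\lceil\frac{\sqrt\tau}{8\pi qh}\Big\rceil,
\qquad\text{so that}\quad\kappa\ell\ge g/h=\log(4/\epsilon).
\]

\begin{lemma}\label{lem:gordon}
Assume \eqref{eq:hyp}. Let $E\in S\cap J$ and $z\in\CC$, $|z-E|\le2h$. There is
a set $\Theta$ of phases, of normalized measure $\sqrt\tau/(4\pi)$, such that
\[
\|\Phi_{\ell q}(z,\alpha,\theta)v\|+\|\Phi_{-\ell q}(z,\alpha,\theta)v\|
\ge e^{\kappa\ell}\|v\|,\qquad\theta\in\Theta,\ v\in\CC^2.
\]
\end{lemma}

\begin{proof}
Let $D(\theta)=\Delta_{p/q}(E)-2\lambda^q\cos q\theta$. At the frequency $p/q$
we have $\Phi_{-q}=\Phi_q^{-1}$, so (B) and the Cayley--Hamilton identity give
\[
\Phi_q(E,p/q,\theta)+\Phi_{-q}(E,p/q,\theta)=D(\theta)\,\mathrm{Id}.
\]
Suppose that each of the $q$ factors of $\Phi_{\pm q}(E,\alpha,\theta)$ is
perturbed by at most $\eta\le1/(qK_q)$. Expanding the product, we see that it
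changes by at most
\[
\sum_{j=1}^q\binom qj\eta^jK_q^{j+1}\le K_q(e^{qK_q\eta}-1)\le2qK_q^2\eta.
\]
Replacing $E$ by $z$ is such a perturbation with $\eta=2h$, and replacing
$\alpha$ by $p/q$ is one with $\eta=4\pi h$. Hence, for every $\theta$,
\begin{equation}\label{eq:ch}
\|\Phi_q(z,\alpha,\theta)+\Phi_{-q}(z,\alpha,\theta)-D(\theta)\,\mathrm{Id}\|
\le60\,qK_q^2h\le\tfrac14\tau\lambda^q.
\end{equation}

Let $\phi=\pi$ if $\Delta_{p/q}(E)>0$ and $\phi=0$ otherwise, and put
$d(\theta)=\dist(q\theta-\phi,2\pi\Z)$. If $d(\theta)\le\sqrt\tau/2$, then
$\cos d(\theta)\ge1-\tau/8$, and since $E\in J$,
\begin{equation}\label{eq:D}
|D(\theta)|=|\Delta_{p/q}(E)|+2\lambda^q\cos d(\theta)
\ge2+\tfrac34\tau\lambda^q.
\end{equation}
Take $\Theta=\{\theta:d(\theta)\le\sqrt\tau/4\}$. A shift by $q$ sites replaces
$\theta$ by $\theta+2\pi q\alpha$, and so changes $d$ by at most $2\pi qh$. By
the choice of $\ell$, if $\theta\in\Theta$, then \eqref{eq:D} holds at all the
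phases $\theta+2\pi kq\alpha$ with $|k|<\ell$. Apply \eqref{eq:ch} at these
phases to the vectors $\Phi_{kq}(z,\alpha,\theta)v$. Their norms $a_k$ satisfy
\[
a_{k+1}+a_{k-1}\ge(2+2\kappa^2)\,a_k\ge2\cosh(\kappa)\,a_k,\qquad|k|<\ell.
\]
Multiply by $\sinh((\ell-|k|)\kappa)/\sinh\kappa$ and sum over $|k|<\ell$. All
the terms except $a_0$ and $a_{\pm\ell}$ cancel, and what remains is
$a_\ell+a_{-\ell}\ge2\cosh(\kappa\ell)\,a_0\ge e^{\kappa\ell}a_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}
Let $x\in U$ and $z=x+i\epsilon$. As $\epsilon\le h\le\frac14$,
Lemma~\ref{lem:gordon} applies to $z$. For each $\theta$, let $\psi$ be the Weyl
solution: the non-zero solution of $\op\psi=z\psi$ which is square summable at
$+\infty$. It is unique up to a constant factor. Put
\[
\Psi_n=\binom{\psi(n+1)}{\psi(n)}=\Phi_n\Psi_0,\qquad
M_n=\sum_{k\ge n}\|\Psi_k\|^2,\qquad n\in\Z.
\]
Multiply the equation at the site $k$ by $\overline{\psi(k)}$, take imaginary
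parts and sum over $k>n$. This yields
\[
\epsilon\sum_{k>n}|\psi(k)|^2
=-\operatorname{Im}\big(\psi(n+1)\overline{\psi(n)}\big)
\le\tfrac12\|\Psi_n\|^2,
\]
and therefore
\begin{equation}\label{eq:tail}
\|\Psi_n\|^2\le M_n\le\frac2\epsilon\|\Psi_n\|^2.
\end{equation}

Shifting the sites rotates the phase, so $\Gamma=\Av\log(M_n/M_{n+1})$ does not
depend on $n$. By \eqref{eq:tail} and $\|\Phi_n^{-1}\|=\|\Phi_n\|$,
\[
n\Gamma=\Av\log\frac{M_0}{M_n}\le\log\frac2\epsilon+2\,\Av\log\|\Phi_n\|.
\]
Letting $n\to\infty$, we get $\Gamma\le2\gamma(z)$.

For every $\theta$ we have $M_{-\ell q}\ge M_0$. For $\theta\in\Theta$,
Lemma~\ref{lem:gordon} and \eqref{eq:tail} give more:
\[
M_{-\ell q}\ge\|\Psi_{-\ell q}\|^2+\|\Psi_{\ell q}\|^2
\ge\frac12e^{2\kappa\ell}\|\Psi_0\|^2
\ge\frac\epsilon4e^{2\kappa\ell}M_0\ge e^{\kappa\ell}M_0.
\]
Consequently
\[
\gamma(z)\ge\frac\Gamma2=\frac1{2\ell q}\,\Av\log\frac{M_{-\ell q}}{M_0}
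\ge\frac1{2\ell q}\cdot\frac{\sqrt\tau}{4\pi}\cdot\kappa\ell=g.
\]
This is \eqref{eq:main}. The bound \eqref{eq:thin} follows from it by
\eqref{eq:k}, Proposition~\ref{prop:sing}(1) and Chebyshev's inequality. \qed

\subsection{Proof of Corollary~\ref{cor:irr}}
We first check that $K_q=e^{o(q)}$. Let $\eta>0$ and $E\in S$. By (C), there is
an $m$ with $\max_\theta\|\Phi_m(E,\alpha,\theta)\|<e^{\eta m}$. This persists in
a neighbourhood of $E$ in $S$, and there $\|\Phi_n\|\le7^me^{\eta|n|}$ for all
$n$ and $\theta$. By compactness, $K_q\le C_\eta e^{\eta q}$.

Since $|q_n\alpha-p_n|<1/q_{n+1}$ and $b<\beta(\alpha)$, infinitely many
convergents satisfy $h\le e^{-bq}$. We take those with $q$ large. The first
condition in \eqref{eq:hyp} holds because $b>\nu+L$. For the same reason
$g\ge h^\sigma$ with some fixed $\sigma<1$, so that
$\epsilon\le4\exp(-h^{\sigma-1})\le h^4$. This gives the second condition in
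\eqref{eq:hyp} and the second line of \eqref{eq:rates}. The first line follows
from the definition of $g$ and from $\omega_1(\epsilon)\le2h/g$. \qed

\subsection{Proof of Corollary~\ref{cor:rat}}
Let $\alpha=\tp/\tq$. Then $h=1/\tq$ and $\epsilon=4e^{-g\tq}$, while $g$ is
fixed and $K_q\le7^q$. So \eqref{eq:hyp} holds for large $\tq$. For $E\in S$,
(B) shows that the real matrix $\Phi_{\tq}(E,\alpha,\theta)$ has trace at most
$6$ in modulus, and hence spectral radius at most $6$, for every $\theta$. Thus
$\gamma\le(\log6)/\tq\le g/2$ on $S$, and \eqref{eq:thin} gives
\[
|S\cap J|\le\frac{8\pi}g\,e^{-g\tq}<e^{-g\tq/2}.
\]
Each boundary point of $S\cap J$ solves one of the equations
$\Delta_{\tp/\tq}=\pm(2+2\lambda^{\tq})$,
$\Delta_{p/q}=\pm(2-(2-\tau)\lambda^q)$. So $S\cap J$ has at most
$2\tq+2q\le4\tq$ components. \qed

\section{Proof of Theorem~\ref{thm:1}}\label{s:1}

In this section $\lambda=1$, so that $L=0$ and $J=\{|\Delta_{p/q}|\ge\tau\}$. By
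Proposition~\ref{prop:disc}(1), the complement of $J$ is covered by $q$ open
intervals of length $4\tau$.

\subsection{Proof of part (1)}
Suppose that $t>1$ and $\mathcal H^{\omega_t}(S)>0$. Frostman's lemma \cite{BP}
then provides a probability measure $\mu$ on $S$ with
$\mu(I)\le C\omega_t(|I|)$ for all intervals of length at most $1$. Fix
$0<b<\beta(\alpha)$ and $0<\nu<b(1-1/t)$, and apply Corollary~\ref{cor:irr}.
Since $\gamma=0$ on $S$, \eqref{eq:main}, \eqref{eq:k} and
Proposition~\ref{prop:sing}(2) give
\[
g\,\mu(J)\le\int k_\epsilon*\rho\,d\mu=\int k_\epsilon*\mu\,d\rho
\le C'\omega_1(\epsilon)^{t-1}.
\]
By \eqref{eq:rates}, $\mu(J)\le e^{(t\nu-(t-1)b+o(1))q}\to0$. On the other hand,
\[
\mu(\R\setminus J)\le Cq\,\omega_t(4e^{-\nu q})=O(q^{1-t})\to0.
\]
This contradicts $\mu(\R)=1$. \qed

\subsection{Proof of part (2)}\label{s:baire1}
Let $\Omega_k$ be the set of $\alpha\in\R$ for which $S(\alpha,1)$ has a finite
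cover by open intervals $I_j$ with $|I_j|<1/k$ and $\sum_j\omega(|I_j|)<1/k$. By
(D), $\Omega_k$ is open. Given $p/q$, fix $\tau<1/(4k)$ so small that
$q\,\omega(4\tau)<1/(2k)$. For $\tp/\tq$ as in Corollary~\ref{cor:rat}, we obtain
a cover of $S(\tp/\tq,1)$ with
\[
\sum_j\omega(|I_j|)\le q\,\omega(4\tau)+4\tq\,\omega(e^{-g\tq/2}).
\]
By \eqref{eq:gauge}, the last term tends to zero as $\tq\to\infty$. So
$\tp/\tq\in\Omega_k$ for large $\tq$, and $\Omega_k$ is dense. By Baire's
theorem, $\bigcap_k\Omega_k\setminus\Q$ is the required set. \qed

\section{Proof of Theorem~\ref{thm:2}}\label{s:2}

From here on $\tau=1$, so that $J=\{|\Delta_{p/q}|\ge2-\lambda^q\}$. By
Proposition~\ref{prop:disc}(2), for every frequency $\alpha$,
\begin{equation}\label{eq:mass}
\rho(S\cap J)\ge\frac{\lambda^q}{6q}.
\end{equation}

\subsection{Proof of part (1)}
Apply Corollary~\ref{cor:irr} with $\nu=0$ and $L<b<\beta(\alpha)$. By
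\eqref{eq:mass}, for each $q$ in the sequence we can pick $E\in S\cap J$. Then
$\gamma(E)=0$, while
\begin{equation}\label{eq:ratio}
\frac{\gamma(E+i\epsilon)}{\omega_1(\epsilon)}\ge\frac g{\omega_1(\epsilon)}
\ge e^{(b-L+o(1))q}\to\infty.
\end{equation}
If $\mathcal N\in\uc[\omega_2]$, then Proposition~\ref{prop:sing}(2) gives
$\gamma(E+i\epsilon)=(k_\epsilon*\rho)(E)\le C\omega_1(\epsilon)$, contrary to
\eqref{eq:ratio}.

Suppose now that $\gamma\in\uc[\omega_1]$. By (A), $\gamma$ is the Poisson
integral of its restriction to $\R$, and $\gamma(E+x)\le\log(8+|x|)$. Therefore
\begin{align*}
\gamma(E+i\epsilon)&=\frac1\pi\int_\R\frac{\epsilon\,\gamma(E+x)}{x^2+\epsilon^2}\,dx\\
&\le C\omega_1(\sqrt\epsilon)
+\epsilon\int_{|x|>\sqrt\epsilon}\frac{\log(8+|x|)}{x^2}\,dx
\le C'\omega_1(\epsilon),
\end{align*}
again contrary to \eqref{eq:ratio}. \qed

\subsection{Proof of part (2)}\label{s:baire2}
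Let $\Omega_k$ be the set of $\alpha\in\R$ such that
$\rho_{\alpha,\lambda}(I)>k\,\omega(|I|)$ for some open interval $I$ of length at
most $1$. The moments of $\rho_{\alpha,\lambda}$ are continuous in $\alpha$.
Hence this measure is weakly continuous in $\alpha$, and $\Omega_k$ is open.

Fix $p/q$, and let $\tp/\tq$ be as in Corollary~\ref{cor:rat}. By
\eqref{eq:mass}, one of the $4\tq$ intervals $I$ of length $e^{-g\tq/2}$ satisfies
\[
\rho_{\tp/\tq,\lambda}(I)\ge\frac{\lambda^q}{24\,q\,\tq},
\]
whereas $\omega(|I|)=o(1/\tq)$ by \eqref{eq:gauge}. So $\tp/\tq\in\Omega_k$ for
large $\tq$, and $\Omega_k$ is dense. For $\alpha\in\bigcap_k\Omega_k$ we have
$\ids\notin\uc[\omega]$. It remains to intersect with the dense $G_\delta$ set of
irrationals with $\beta(\alpha)=\infty$, on which
$\gamma_{\alpha,\lambda}\notin\uc[\omega_1]$ by part (1). \qed

\begin{rmk}
As in \cite{ALSZ}, the generic conclusions hold whenever the $q_n$ grow fast
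enough. The sets $\Omega_k$ of Sections~\ref{s:baire1} and~\ref{s:baire2} are
open, $1$-periodic and decreasing in $k$, and modulo $1$ there are finitely many
fractions with a given denominator. So there is a function $F(q)\ge e^{q^2}$,
depending on $\omega$ and $\lambda$, such that $q_{n+1}\ge F(q_n)$ forces
$p_{n+1}/q_{n+1}\in\Omega_{q_n}$, and $q_{n+2}\ge F(q_{n+1})$ then forces
$\alpha\in\Omega_{q_n}$. It suffices that this pair of inequalities hold for
infinitely many $n$.
\end{rmk}

\section{Proof of Theorem~\ref{thm:3}}\label{s:3}

\subsection{Non-homogeneity}
Apply Corollary~\ref{cor:irr} with $\nu=0$ and $L<b<\beta(\alpha)$, and pick
$E\in S\cap J$ using \eqref{eq:mass}. The interval $(E-h,E+h)$ lies in $U$, and
$\gamma=0$ on $S$. By \eqref{eq:thin} and \eqref{eq:rates},
\[
|S\cap(E-h,E+h)|\le h^2.
\]
Since $h\to0$, the set $S$ is not homogeneous. \qed

\subsection{Failure of the Parreau--Widom condition}
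By (A), $\gamma$ is upper semicontinuous, harmonic off $S$, and equal to
$\log|z|+o(1)$ at infinity. It is non-negative and vanishes on $S$ by (C), so it
tends to zero at every point of $S$. Thus $\gamma$ is the Green function of
$\CC\setminus S$. Suppose that the sum in \eqref{eq:pw} has a finite value $W$.
Apply Corollary~\ref{cor:irr} with $\nu=0$ and $2L<b<\beta(\alpha)$.

At most $2W/g$ gaps contain a point at which $\gamma>g/2$. Removing them from the
convex hull of $S$ leaves at most $1+2W/g$ closed intervals. These cover $S$, and
$\gamma\le g/2$ on each of them. Let $I$ be one of these intervals, and suppose
that it contains a point $E\in S\cap J$. By \eqref{eq:thin} and
\eqref{eq:rates},
\[
\min(|I|,h)\le|I\cap U|\le\sqrt\epsilon<h,
\]
so $|I|\le\sqrt\epsilon$. As in the argument of Craig and Simon, (A) gives
$0\le\gamma(E)\le\rho(I)\log\sqrt\epsilon+\log8$, that is,
$\rho(I)\le C\omega_1(\epsilon)$. Summing over these intervals and using
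\eqref{eq:mass} and \eqref{eq:rates}, we obtain
\[
\frac{e^{-Lq}}{6q}\le\rho(S\cap J)\le C\Big(1+\frac{2W}g\Big)\omega_1(\epsilon)
\le e^{-(b-L+o(1))q}.
\]
Since $b>2L$, this is false for large $q$. \qed

\end{document}
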